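\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo,fullpage,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\enc}{\mathsf{Mult}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\spn}{span}

\title{Fast list recovery of multiplicity and folded Reed-Solomon codes\\
without lattice reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

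\begin{abstract}
Goyal, Harsha, Kumar and Shankar recently proved that univariate multiplicity
codes and folded Reed-Solomon codes are list recoverable up to capacity in
nearly linear time. Their proof builds an explicit basis of a lattice of
differential equations. It then calls on Minkowski's theorem, lattice
reduction, a fast differential equation solver and a pruning theorem.

We give a short proof of the same result that assumes only textbook fast
arithmetic for univariate polynomials. For input lists of size $\ell$, we write
the interpolation step as $\ell$ polynomial congruences. We impose these one
after another by a classical divide-and-conquer form of Gaussian elimination.
The remaining steps are also proved in full, and one argument covers both
families of codes.
\end{abstract}

\section{Introduction}

In the list recovery problem for a code $\mathcal{C}\subseteq\Sigma^n$, each
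coordinate comes with a list of at most $\ell$ symbols. The task is to find
every codeword whose symbol belongs to the list in a prescribed fraction of the
coordinates. The case $\ell=1$ is list decoding. A family of codes of rate $R$
is list recoverable \emph{up to capacity} if this fraction can be taken to be
$R+\epsilon$ for an arbitrarily small constant $\epsilon>0$.

Folded Reed-Solomon (FRS) codes and univariate multiplicity codes have this
property \cite{GR08,GW13,Kop15}, even with output lists of constant size
\cite{KRSW23,Tam24}. Guruswami and Wang \cite{GW13} gave a linear-algebraic
algorithm for both. Goyal, Harsha, Kumar and Shankar \cite{GHKS24} made it run
in nearly linear time for $\ell=1$, using the polynomial lattices of
Alekhnovich \cite{Ale05}; see \cite{KR26} for a survey of this area. The
lattice of \cite{GHKS24} has no evident analogue for $\ell\ge2$. The same
authors later constructed one \cite{GHKS25} and deduced the theorem below. The
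purpose of this paper is to prove that theorem more simply.

\begin{theorem}[Main result]\label{thm:main}
Let $\epsilon>0$ and $0<\eta\le1/2$. Let $\ell,s,k,n$ be positive integers with
$s\ge 6\ell/\epsilon^2$, and let $\F$ be a field whose characteristic is zero
or exceeds $k$.

Given a set $S\subseteq\F$ of size $n$ and lists $E_\alpha\subseteq\F^s$
$(\alpha\in S)$ of size at most $\ell$, a randomized algorithm finds, with
probability at least $1-\eta$, exactly those $f\in\F[X]$ of degree less than
$k$ for which
\[
\bigl(f(\alpha),f^{(1)}(\alpha),\dots,f^{(s-1)}(\alpha)\bigr)\in E_\alpha
\]
holds for at least a $(k/sn+\epsilon)$ fraction of the points $\alpha\in S$.
The number of field operations it performs is
\[
O\Bigl(n\cdot\poly\bigl(s,\log n,(\ell/\epsilon)^{\frac{1+\log\ell}{\epsilon}}\bigr)
\cdot\log(1/\eta)\Bigr).
\]
\end{theorem}

\begin{remark}
Over a finite field, each operation takes time $\poly(\log|\F|)$. So
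Theorem~\ref{thm:main} gives \cite[Theorem~1.1]{GHKS25}, with the same running
time and the same threshold $s_0=\Theta(\ell/\epsilon^2)$. The arXiv statement
of that theorem prints the error fraction $1-k/sn-\epsilon$ in place of the
agreement fraction. This is a misprint, since above rate $1/2$ the output would
be exponentially large. The goal set in Section~2.2 of that paper, and the
proof given there, use agreement $k/sn+\epsilon$, as we do.
\end{remark}

\begin{remark}
The theorem also holds for FRS codes, with the same proof. See
Remark~\ref{rem:frs}.
\end{remark}

\subsection{An overview of the proof}

Call $f$ \emph{close} if it belongs in the output. As in
\cite{GW13,KRSW23,GHKS25}, the algorithm has three steps.
\begin{itemize}
\item \textbf{Finding an equation:} compute a nonzero linear differential
operator $L$, of order less than $m\approx2\ell/\epsilon$, such that $Lf=0$ for
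every close $f$.
\item \textbf{Solving the equation:} compute a space of dimension less than $m$
that contains all its solutions of degree less than $k$.
\item \textbf{Pruning:} extract the close polynomials from this space.
\end{itemize}

The work in \cite{GHKS25} lies in the first step. There, the interpolation
conditions are expressed through iterates of a formal derivation $\tau$. At
each evaluation point, a triangular basis for a lattice of solutions is built
by induction on $\ell$. These local bases are then merged along a binary tree.
Finally, Minkowski's theorem shows that the merged lattice has a short vector,
and lattice reduction finds it.

None of these constructions is needed. Split the lists arbitrarily into $\ell$
received words, and interpolate them by polynomials $g_0,\dots,g_{\ell-1}$. Put
$\Pi=\prod_{\alpha\in S}(X-\alpha)^{s-m}$. All that we ask of $L$ is that its
coefficients have low degree and that
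\begin{equation}\label{eq:key}
Lg_0\equiv Lg_1\equiv\dots\equiv Lg_{\ell-1}\equiv0\pmod\Pi .
\end{equation}
At each point of agreement, $f$ coincides to high order with some $g_j$, so
$Lf$ vanishes there to high order. It does not matter that $j$ changes from
point to point.

To solve \eqref{eq:key}, we keep $m$ independent candidate operators and impose
one linear factor of one congruence at a time. Each factor costs one
elimination step, which raises the degree bound of a single candidate by one.
Elimination preserves the conditions already imposed. At the end, the $m$
degree bounds add up to at most $\ell\deg\Pi$, so some candidate has degree at
most $\ell\deg\Pi/m$. Batching the steps by divide and conquer gives nearly
linear time. Thus list recovery amounts to running the procedure for $\ell=1$ a
total of $\ell$ times.

The second and third steps are quoted from earlier papers in \cite{GHKS25}. We
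prove them too. The second is forward substitution in a triangular matrix, and
the third needs one determinant and one expectation.

\paragraph{Sources of the ideas.}
The individual tools are known. What we contribute is the observation that the
formulation \eqref{eq:key} lets them replace the lattice construction, together
with short proofs of just the statements required. Elimination with a pivot of
least degree is due to Van Barel and Bultheel \cite{VB92} and Beckermann and
Labahn \cite{BL94}, and appears in coding theory as K\"otter's algorithm
\cite{Koe96}. Proposition~\ref{prop:congruence} is a pared-down form of the
divide-and-conquer algorithm of \cite{BL94}. More general and more efficient
versions, with applications to list decoding, appear in \cite{Nie14,JNSV17}.
Chowdhury et al.\ \cite{CJNSV15} also turn interpolation for list decoding into
simultaneous congruences, which they solve by structured linear algebra.

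In the second step, the triangular structure comes from \cite{GW13}, and the
recursion is essentially that of Bostan et al.\ \cite{BCLSS12}. The third step
is the pruning method of Kopparty, Ron-Zewi, Saraf and Wootters \cite{KRSW23}.
It rests on the Wronskian argument of Guruswami and Kopparty \cite{GK16}, and
the bound it reaches is Tamo's \cite{Tam24}. Treating both codes through one
linear operator is in the spirit of \cite{BHKS24}.

\subsection*{Organization}
Section~\ref{sec:prelims} fixes the parameters and rewrites the input in terms
of polynomials. Section~\ref{sec:equation} constructs the operator $L$; it
replaces Section~3 of \cite{GHKS25} and the lattice theorems used there.
Section~\ref{sec:algorithm} solves the equation, prunes the solutions and
proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

\begin{itemize}
\item We write $[d]=\{0,\dots,d-1\}$, and $\F_{<k}[X]$ for the polynomials of
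degree less than $k$. The zero polynomial has degree $-\infty$. The degree of a
vector or matrix is the largest degree of its entries.
\item We set $R=k/sn$ and $\rho=R+\epsilon$. We assume $\rho\le1$, since
otherwise there is nothing to output.
\item We set $m=\lceil2\ell/\epsilon\rceil$ and $N=n(s-m)$. Then
$m\le3\ell/\epsilon\le\epsilon s/2$, so $N\ge(1-\epsilon/2)sn$. Also
$(R+\epsilon/2)(1-\epsilon/2)\ge R$, because $R+\epsilon/2\le1$. Hence
\begin{equation}\label{eq:params}
k\le(\rho-\epsilon/2)N\qquad\text{and}\qquad \ell N/m\le\epsilon N/2 .
\end{equation}
\item Time is measured in field operations, and $O^*(d)$ means
$O(d\cdot\poly(s,\log d))$. Note that $\ell,m,1/\epsilon\le s$ and $k,N\le sn$.
\end{itemize}

\subsection{Polynomial operators and fast arithmetic}

The following is the only result that we quote without proof.

\begin{theorem}[{\cite[Chapters 8--11]{GG13}}]\label{thm:arith}
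Over any field, each of these tasks takes $O(d\cdot\poly(\log d))$ operations.
\begin{enumerate}
\item Multiplying two polynomials of degree at most $d$, or dividing one by the
other with remainder.
\item Given pairwise coprime, nonconstant monic moduli of total degree $d$:
reducing a polynomial of degree less than $d$ modulo all of them, or recovering
it from these remainders.
\item Expanding a product of $d$ linear factors.
\end{enumerate}
\end{theorem}

We write differential equations in terms of the Euler operator
$\theta=X\frac{d}{dX}$, because it acts diagonally on monomials. For
$\alpha\in S$, let
\[
P_\alpha=(X-\alpha)^s\quad\text{and}\quad p_\alpha=(X-\alpha)^{s-m},
\qquad\text{and let}\qquad \Pi=\prod_{\alpha\in S}p_\alpha .
\]
Thus $\deg\Pi=N$. We use two properties of $\theta$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:diag} $\theta X^b=\lambda_bX^b$ for all $b\ge0$, where the
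scalars $\lambda_0,\dots,\lambda_{k-1}$ are distinct.
\item\label{p:div} If $P_\alpha$ divides $h$, then $p_\alpha$ divides
$\theta^ih$ for every $i\in[m]$.
\end{enumerate}
The first holds with $\lambda_b=b$, by the assumption on the characteristic.
The second holds because $\theta$ lowers the multiplicity of a root by at most
one.

\subsection{Univariate multiplicity codes}

The multiplicity code encodes $f\in\F_{<k}[X]$ by the symbols
$\enc(f)_\alpha=(f(\alpha),\dots,f^{(s-1)}(\alpha))$ for $\alpha\in S$. Let
$S_f=\{\alpha\in S:\enc(f)_\alpha\in E_\alpha\}$. Then $f$ is close exactly
when $|S_f|\ge\rho n$. The symbol $\enc(f)_\alpha$ depends only on
$f\bmod P_\alpha$, so Theorem~\ref{thm:arith} lets us test closeness in time
$O^*(n)$.

Enumerate each list as $\beta_{\alpha,0},\dots,\beta_{\alpha,\ell-1}$, filling
any unused places with arbitrary vectors. Write $\beta^{(i)}_{\alpha,j}$, for
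$i\in[s]$, for the entries of $\beta_{\alpha,j}$. For $j\in[\ell]$, let $g_j$
be the polynomial of degree less than $sn$ with
\[
g_j\equiv\sum_{i<\min(s,k)}\frac{\beta^{(i)}_{\alpha,j}}{i!}\,(X-\alpha)^i
\pmod{P_\alpha}\qquad\text{for all }\alpha\in S .
\]
Theorem~\ref{thm:arith} computes all the $g_j$ in time $O^*(n)$. Taylor's
formula gives, for every $f\in\F_{<k}[X]$, the following.
\begin{enumerate}[label=(P\arabic*),start=3]
\item\label{p:agree} If $\alpha\in S_f$, then $f\equiv g_j\pmod{P_\alpha}$ for
some $j\in[\ell]$.
\end{enumerate}

\section{Fast construction of the differential equation}\label{sec:equation}

This section proves the following theorem.

\begin{theorem}\label{thm:equation}
In time $O^*(n)$ one can deterministically compute polynomials
$Q_0,\dots,Q_{m-1}$, not all zero and of degree at most $\ell N/m$, such that
the operator $L=\sum_{i\in[m]}Q_i(X)\,\theta^i$ satisfies $Lf=0$ for every
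close $f$.
\end{theorem}

The $m$ candidate operators will be the rows of a matrix. We track their
degrees with a vector $w\in\Z^m$, and write $|w|=\sum_iw_i$.

\begin{definition}
A matrix $B\in\F[X]^{m\times m}$ is \emph{$(w,w')$-bounded} if $\det B\ne0$ and
$\deg B_{ij}\le w'_i-w_j$ for all $i,j$.
\end{definition}

If $B_1$ is $(w,w')$-bounded and $B_2$ is $(w',w'')$-bounded, then $B_2B_1$ is
$(w,w'')$-bounded. Indeed, each term $(B_2)_{ih}(B_1)_{hj}$ has degree at most
$(w''_i-w'_h)+(w'_h-w_j)$.

\subsection{Imposing one congruence}

\begin{proposition}\label{prop:congruence}
Suppose we are given a product $\Delta$ of $d\ge1$ monic linear factors (as a
list, with repetitions allowed), a column vector $v\in\F[X]^m$ of degree less
than $d$, and $w\in\Z^m$. In time $O^*(d)$ one can compute $w'\in\Z^m$ and a
$(w,w')$-bounded matrix $B$ of degree at most $d$ such that
\[
Bv\equiv0\pmod\Delta\qquad\text{and}\qquad|w'|\le|w|+d .
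\]
\end{proposition}

\begin{proof}
We use induction on $d$.
\begin{description}
\item[Base case $d=1$:] Here $v\in\F^m$. If $v=0$, take $B=I$ and $w'=w$.
Otherwise, among the indices $c$ with $v_c\ne0$, choose one with $w_c$ least.
With $\ve_i$ denoting the $i$th unit vector, put $w'=w+\ve_c$ and let
\[
\text{row $c$ of $B$ be }\ \Delta\,\ve_c,\qquad
\text{row $i$ of $B$ be }\ \ve_i-(v_i/v_c)\,\ve_c\quad(i\ne c).
\]
Then $\det B=\Delta$ and $Bv\equiv0\pmod\Delta$. The diagonal entry $B_{ii}$
has degree $w'_i-w_i$. Any other nonzero entry is a constant $B_{ic}$ with
$v_i\ne0$, and for such $i$ the choice of $c$ gives $w'_i-w_c\ge0$. So $B$ is
$(w,w')$-bounded.

\item[Induction step $d\ge2$:] Write $\Delta=\Delta_1\Delta_2$, where the
factors have degrees $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. Recurse on
$(\Delta_1,\,v\bmod\Delta_1,\,w)$ to get $B_1$ and $\tilde w$. Then
$u=B_1v/\Delta_1$ is a vector of polynomials. Recurse on
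$(\Delta_2,\,u\bmod\Delta_2,\,\tilde w)$ to get $B_2$ and $w'$, and return
$B=B_2B_1$ and $w'$. This matrix is $(w,w')$-bounded and has degree at most
$d$. Moreover $|w'|\le|w|+d$, and $Bv=\Delta_1B_2u\equiv0\pmod\Delta$.
\end{description}
Apart from its two recursive calls, the induction step expands $\Delta_1$ and
$\Delta_2$ and performs $O(m^3)$ multiplications and divisions of polynomials
of degree $O(d)$. Each of the $O(\log d)$ levels of the recursion therefore
takes time $O^*(d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equation}}

\begin{proof}
Let $v_j=(g_j,\theta g_j,\dots,\theta^{m-1}g_j)^{\mathsf T}$. Start with $M=I$
and $w=0$. For $j=0,\dots,\ell-1$ in turn, apply
Proposition~\ref{prop:congruence} to $(\Pi,\,Mv_j\bmod\Pi,\,w)$, and replace
$M$ by $BM$ and $w$ by $w'$. The degree of $M$ never exceeds $\ell N$, so this
takes time $O^*(n)$.

Round $j$ makes $Mv_j\equiv0\pmod\Pi$, and multiplying $M$ on the left in later
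rounds preserves this. At the end, $M$ is $(0,w)$-bounded and $|w|\le\ell N$.
Let $(Q_0,\dots,Q_{m-1})$ be a row of $M$ whose weight $w_i$ is least. This row
has degree at most $\ell N/m$, and it is nonzero because $\det M\ne0$. Its
product with $v_j$ is $Lg_j$, so \eqref{eq:key} holds.

Now let $f$ be close and let $\alpha\in S_f$. By \ref{p:agree}, $P_\alpha$
divides $f-g_j$ for some $j$. By \ref{p:div} and \eqref{eq:key}, $p_\alpha$
divides $L(f-g_j)+Lg_j=Lf$. The $p_\alpha$ are pairwise coprime, so $Lf$ has a
divisor of degree $|S_f|(s-m)\ge\rho N$. But $\deg Lf<k+\ell N/m\le\rho N$ by
\ref{p:diag} and \eqref{eq:params}. Hence $Lf=0$.
\end{proof}

\section{List recovery algorithm}\label{sec:algorithm}

It remains to pass from $L$ to a small subspace, and from the subspace to the
list.

\subsection{Solving the equation}

\begin{theorem}\label{thm:solve}
Given $L$ as in Theorem~\ref{thm:equation}, one can deterministically compute
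in time $O^*(n)$ a basis of a subspace $V\subseteq\F_{<k}[X]$, of dimension
less than $m$, that contains every $f\in\F_{<k}[X]$ with $Lf=0$.
\end{theorem}

\begin{proof}
Divide the $Q_i$ by the largest power of $X$ that divides all of them. This
does not change the solutions, and it makes $\chi(Y)=\sum_iQ_i(0)Y^i$ nonzero.
Identify $\F_{<k}[X]$ with $\F^k$ through coefficients, and let $A$ be the
matrix of the map $f\mapsto Lf\bmod X^k$. By \ref{p:diag},
\[
A_{ab}=\sum_{i\in[m]}Q_{i,a-b}\,\lambda_b^i\qquad(a,b\in[k]),
\]
where $Q_{i,c}$ is the coefficient of $X^c$ in $Q_i$, which is zero for $c<0$.
So $A$ is lower triangular, with diagonal entries $\chi(\lambda_b)$. The
$\lambda_b$ are distinct, so the set $Z=\{b\in[k]:\chi(\lambda_b)=0\}$ has
fewer than $m$ elements.

Replace the zeros on the diagonal of $A$ by ones, to obtain an invertible
matrix $\hat A$. If $f=\sum_bf_bX^b$ satisfies $Lf=0$, then
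$\hat Af=\sum_{b\in Z}f_bX^b$. We may therefore take
\[
V=\spn\{\hat A^{-1}X^b:b\in Z\},
\]
and it suffices to solve a system $\hat Ax=y$ in time $O^*(k)$.

We do this by block forward substitution, without writing $\hat A$ down. For an
interval $J\subseteq[k]$, let $\hat A_J$ be the principal submatrix on $J$. If
$|J|=1$, solving $\hat A_Jx=y$ is one division. Otherwise, split $J$ into its
first and second halves $J_1$ and $J_2$. Recursively solve
\[
\hat A_{J_1}x_{J_1}=y_{J_1}\qquad\text{and then}\qquad
\hat A_{J_2}x_{J_2}=y_{J_2}-Cx_{J_1},
\]
where $C$ is the block of $A$ with rows $J_2$ and columns $J_1$. If
$b_0=\min J$, then entry $a$ of $Cx_{J_1}$ is the coefficient of $X^{a-b_0}$ in
\[
\sum_{i\in[m]}\bigl(Q_i\bmod X^{|J|}\bigr)\cdot
\sum_{b\in J_1}\lambda_b^i\,x_b\,X^{b-b_0}.
\]
So $Cx_{J_1}$ costs $m$ products of polynomials of degree less than $|J|$, and
each of the $O(\log k)$ levels of the recursion takes time $O^*(k)$.
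\end{proof}

\subsection{Pruning the subspace}

For a subspace $U\subseteq\F_{<k}[X]$, let
$U(\alpha)=\{h\in U:P_\alpha\text{ divides }h\}$.

\begin{lemma}\label{lem:design}
If $\dim U=r\le m$, then $\sum_{\alpha\in S}\dim U(\alpha)\le rk/(s-m)$.
\end{lemma}

\begin{proof}
Assume $r\ge1$. For a basis $h_0,\dots,h_{r-1}$ of $U$, let
$W=\det(\theta^ih_j)_{i,j\in[r]}$. A change of basis multiplies $W$ by a
nonzero scalar.

First choose the $h_j$ monic and of distinct degrees $d_j$. By \ref{p:diag},
$\deg W\le\sum_jd_j\le rk$, and the coefficient of $X^{\sum_jd_j}$ in $W$ is
the Vandermonde determinant $\det(\lambda_{d_j}^i)\ne0$. So $W\ne0$.

Next choose a basis that extends a basis of $U(\alpha)$. By \ref{p:div},
$p_\alpha$ divides $\dim U(\alpha)$ columns of the matrix, so
$p_\alpha^{\dim U(\alpha)}$ divides $W$. The $p_\alpha$ are pairwise coprime
and have degree $s-m$, so the bound follows by comparing degrees.
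\end{proof}

Let $V$ be the space from Theorem~\ref{thm:solve}, and set
\[
t=\bigl\lceil(2\rho/\epsilon)\ln(2m)\bigr\rceil,\qquad K=2(\ell/\rho)^t .
\]
A \emph{trial} draws pairs $(\alpha_1,j_1),\dots,(\alpha_t,j_t)$ independently
and uniformly from $S\times[\ell]$, and solves the linear system
\begin{equation}\label{eq:trial}
h\in V,\qquad h\equiv g_{j_i}\pmod{P_{\alpha_i}}\quad(1\le i\le t).
\end{equation}
If there is exactly one solution and it is close, the trial reports it. The
system has $ts\le\poly(s)$ equations in fewer than $m$ unknowns. Setting it up,
solving it and testing closeness take time $O^*(n)$ in all.

\begin{lemma}\label{lem:trial}
A trial reports each close $f\in V$ with probability at least $1/K$.
\end{lemma}

\begin{proof}
For each $\alpha\in S_f$, use \ref{p:agree} to fix an index $j(\alpha)$ with
$f\equiv g_{j(\alpha)}\pmod{P_\alpha}$. With probability at least
$(\rho/\ell)^t$, all $t$ pairs have the form $(\alpha,j(\alpha))$ with
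$\alpha\in S_f$. Condition on this event. The $\alpha_i$ are now independent
and uniform in $S_f$. The solution set of \eqref{eq:trial} is $f+U_t$, where
$U_0=V$ and $U_i=U_{i-1}(\alpha_i)$. By Lemma~\ref{lem:design} and
\eqref{eq:params},
\[
\E\bigl[\dim U_i\mid\alpha_1,\dots,\alpha_{i-1}\bigr]
\le\frac1{\rho n}\cdot\frac{k\dim U_{i-1}}{s-m}
\le\Bigl(1-\frac\epsilon{2\rho}\Bigr)\dim U_{i-1}.
\]
Hence $\E[\dim U_t]\le m\,e^{-\epsilon t/(2\rho)}\le1/2$. So with conditional
probability at least $1/2$ we have $U_t=\{0\}$, and the trial reports $f$.
\end{proof}

\subsection{Algorithm and proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is as follows.

\medskip
\textbf{Input:} the set $S$, the lists $(E_\alpha)_{\alpha\in S}$ and the
degree bound $k$.

\textbf{Task:} find all close polynomials.
\begin{enumerate}
\item Compute $g_0,\dots,g_{\ell-1}$, and then the operator $L$ of
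Theorem~\ref{thm:equation}.
\item Compute the space $V$ of Theorem~\ref{thm:solve}.
\item Run $\lceil K\ln(K/\eta)\rceil$ independent trials, and output the set of
reported polynomials.
\end{enumerate}

Only close polynomials are reported, and every close polynomial lies in $V$. A
trial reports at most one polynomial, so by Lemma~\ref{lem:trial} there are at
most $K$ close polynomials. Each is missed by all the trials with probability
at most $\eta/K$. The output is therefore correct with probability at least
$1-\eta$.

Steps 1 and 2 take time $O^*(n)$, and so does each trial. Including the removal
of duplicates, the total is $O^*(n)\cdot\poly(K)\log(1/\eta)$. To bound $K$, we
use $\rho\ge\epsilon$, $(\ell/\rho)^\rho\le e\ell$ and $2m\le6\ell/\epsilon$:
\[
K\le\frac{2\ell}\epsilon\,(e\ell)^{\frac2\epsilon\ln(2m)}
=\frac{2\ell}\epsilon\,(2m)^{\frac{2(1+\ln\ell)}\epsilon}
\le\Bigl(\frac{6\ell}\epsilon\Bigr)^{\frac{3(1+\ln\ell)}\epsilon}.
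\]
If $\ell/\epsilon\ge2$, this is at most
$(\ell/\epsilon)^{12(1+\ln\ell)/\epsilon}$. Otherwise $\ell=1$ and
$\epsilon>1/2$, and it is at most an absolute constant. This gives the stated
running time.
\end{proof}

\begin{remark}[FRS codes]\label{rem:frs}
Let $\F$ be any field, let $\gamma\in\F^*$ have order at least $k$, and suppose
that the $sn$ points $\gamma^i\alpha$ with $\alpha\in S$ and $i\in[s]$ are
distinct. The FRS code gives $f$ the symbol
$(f(\alpha),f(\gamma\alpha),\dots,f(\gamma^{s-1}\alpha))$ at $\alpha$. Take
\[
(\theta h)(X)=h(\gamma X),\qquad
P_\alpha=\prod_{i\in[s]}(X-\gamma^i\alpha),\qquad
p_\alpha=\prod_{i\in[s-m]}(X-\gamma^i\alpha).
\]
Let $g_j$ be the polynomial of degree less than $sn$ with
$g_j(\gamma^i\alpha)=\beta^{(i)}_{\alpha,j}$ for all $\alpha\in S$ and
$i\in[s]$.

Then \ref{p:diag} holds with $\lambda_b=\gamma^b$. Property \ref{p:div} holds
because $(\theta^ih)(\gamma^a\alpha)=h(\gamma^{a+i}\alpha)$, where $a+i<s$ for
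$a\in[s-m]$ and $i\in[m]$. Property \ref{p:agree} is immediate. The $p_\alpha$
are again pairwise coprime products of $s-m$ known linear factors. By
Theorem~\ref{thm:arith}, computing the $g_j$ and testing closeness again take
time $O^*(n)$. Sections~\ref{sec:equation} and~\ref{sec:algorithm} use nothing
else about the code, so Theorem~\ref{thm:main} holds for FRS codes in every
characteristic.
\end{remark}

\end{document}
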